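\documentclass[10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,textwidth=15.2cm,textheight=23.7cm,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks
\setlist{nosep,leftmargin=*}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\B}{\mathbb B}
\newcommand{\qi}{\mathbf i}
\newcommand{\qj}{\mathbf j}
\newcommand{\qk}{\mathbf k}
\newcommand{\dd}{\mathrm d}
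\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Harmonic quasiconformal maps with a critical point]{Failure of the Lewy theorem for harmonic quasiconformal mappings in dimensions sixteen and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kalaj and Zhu proved that the Jacobian of a nonconstant harmonic quasiregular mapping in \(\R^3\) has no zeros, and left the higher-dimensional problem open. We show that the statement is false in every dimension \(n\ge16\). For each such \(n\) we construct a homogeneous harmonic polynomial mapping
\[
        P:\R^n\to\R^n
\]
of degree five whose Jacobian is positive away from the origin. It is a quasiconformal homeomorphism of \(\R^n\) with \(DP(0)=0\). For \(n=16\) and for all \(n\ge20\) we also obtain examples of the least possible degree, three, and the one in \(\R^{16}\) is given by an explicit formula. The construction couples three blocks of variables cyclically through Hopf-type maps. It follows that the affine Liouville theorem for entire harmonic quasiregular mappings also fails for \(n\ge16\). The dimensions \(4\le n\le15\) remain open.
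\end{abstract}

\maketitle

\section{Introduction}

\subsection{Lewy's theorem, bounded distortion, and the role of the dimension}

By a theorem of Lewy \cite{Lewy1936}, an injective harmonic mapping of a planar domain has no critical points. Wood \cite{Wood1991} showed that injectivity does not suffice in \(\R^n\) when \(n\ge3\). The conclusion survives for special classes of mappings. It holds for gradients of harmonic functions in \(\R^3\), by Lewy \cite{Lewy1968}; see also Gleason and Wolff \cite{GleasonWolff}. It holds for pluriharmonic mappings, by Kalaj \cite{Kalaj2026} in \(\C^2\) and by Zhong and Wang \cite{ZhongWang} in every complex dimension.

This paper concerns the class defined by bounded distortion. A continuous mapping \(f\in W^{1,n}_{\mathrm{loc}}(\Omega,\R^n)\) of a domain \(\Omega\subset\R^n\) is \(K\)-quasiregular if
\begin{equation}\label{distortion}
        \norm{Df}^n\le KJ_f\qquad\text{almost everywhere},
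\end{equation}
and quasiconformal if it is also a homeomorphism onto its image. We call \(f\) harmonic if each coordinate function is harmonic. Wood's example violates \eqref{distortion}, since its differential is nonzero at points where its Jacobian vanishes.

Two positive results are closest to our subject. Bo\v zin and Mateljevi\'c \cite{BozinMateljevic} proved, in every dimension, that a harmonic quasiconformal mapping satisfying \eqref{distortion} with \(K<3^{n-1}\) has nonvanishing Jacobian. Kalaj and Zhu \cite{KalajZhu} removed the restriction on \(K\) for \(n=3\): every nonconstant harmonic quasiregular mapping of a domain in \(\R^3\) has \(J_f>0\). Their proof uses the sign of a quadratic form which becomes indefinite for \(n\ge4\). We show that in high dimensions the theorem itself fails.

\begin{theorem}\label{thm-main}
For every \(n\ge16\) there is a harmonic quasiconformal homeomorphism \(f:\R^n\to\R^n\) such that
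\[
        Df(0)=0 .
\]
In particular, the Jacobian of a harmonic quasiconformal mapping can vanish in each of these dimensions.
\end{theorem}

An example in one dimension does not automatically give one in the next. If \(Df(0)=0\), then the product \((x,t)\mapsto(f(x),t)\) is not quasiregular.

\subsection{The homogeneous examples}

At a zero of the Jacobian, the leading Taylor term of a nonconstant harmonic quasiregular mapping is a homogeneous harmonic polynomial mapping \(P\) of degree \(m>1\) with \(J_P>0\) on the unit sphere. For \(n\ge3\) the degree must be odd; see \cite{BozinMateljevic,KalajZhu}. Kalaj and Zhu \cite[Section~6]{KalajZhu} asked whether such a \(P\) exists for some \(n\ge4\), and proved that it cannot be an \(O(n-1)\)-equivariant cubic. The next theorem answers their question and implies Theorem~\ref{thm-main}.

\begin{theorem}\label{thm-homogeneous}
There is a homogeneous harmonic polynomial mapping \(P:\R^n\to\R^n\) of degree \(m\) with \(J_P>0\) on \(S^{n-1}\) in each of the following cases:
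\begin{enumerate}[label=\textup{(\roman*)}]
\item \(m=3\), and \(n=16\) or \(n\ge20\);
\item \(m=5\), and \(n\ge16\).
\end{enumerate}
\end{theorem}

The cubic in \(\R^{16}\) can be written down. Let \(\HH=\R^4\) denote the quaternions, with imaginary units \(\qi,\qj,\qk\).

\begin{theorem}\label{thm-explicit}
Put \(\eps=10^{-5}\), \(t=\sqrt{1-\eps}\), \(\lambda=\eps^{-2}\) and \(\delta=\eps^3\). For \((p,q,y,z)\in\HH^4\), let \(r=|p|^2+|q|^2\) and
\begin{align*}
M_1&=r+\delta|y|^2-\bigl(\tfrac52+\delta\bigr)|z|^2+\lambda\,z\qi\bar z,\\
M_2&=|y|^2+\delta|z|^2+r-\eps^{-1}\bigl(\tfrac72+\delta\bigr)\bigl(|p|^2-t^2|q|^2\bigr)
      +\lambda\bigl(\bar p\qi p-t^2\bar q\qi q\bigr),\\
M_3&=|z|^2+\delta r-\bigl(\tfrac32+2\delta\bigr)|y|^2+\lambda\,y\qi\bar y .
\end{align*}
Then the cubic mapping
\[
        P(p,q,y,z)=\bigl(M_1(p+tq),\ M_1\qi(p-tq),\ M_2y,\ M_3z\bigr)
\]
is harmonic, and its Jacobian vanishes only at the origin.
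\end{theorem}

We have made no attempt to optimize the constants.

\subsection{The method of construction}

Split the variables into blocks \(x_a\), indexed cyclically, and start from the mapping \(x_a\mapsto|x_a|^2x_a\). It becomes harmonic if a suitable multiple of \(|x_{a-1}|^2\) is subtracted from the factor \(|x_a|^2\), but the new factor has zeros. We remove them by adding a large, purely imaginary, harmonic quaternionic function of \(x_{a-1}\).

Where the added terms dominate, the logarithm of the norm of the \(a\)-th component is roughly \(\log|x_a|+2\log|x_{a-1}|\), up to a constant. This linear map has determinant \(-3\) for two blocks and \(9\) for three blocks. So with three blocks it has the same orientation as the original mapping. The directions of the blocks also influence one another around the cycle. To interrupt this influence we take one block to be \(\HH^2\), which carries harmonic polynomials that are invariant under left multiplication by unit quaternions. This accounts for the dimension \(16=8+4+4\).

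To reach every \(n\ge16\), we replace one copy of \(\HH\) by \(\R^l\), and the corresponding quaternionic factor by an almost skew-symmetric matrix. There are enough invariant polynomials for this in degree four, which leads to quintic mappings. The Euclidean norm on that block is then replaced by a convex potential adapted to the other two factors.

Several ingredients are classical. The Hopf maps are standard examples of harmonic morphisms \cite{BairdWood}. The sign count for a cycle is the one familiar from the theory of sign-nonsingular matrices \cite{BMQ}. The harmonic correction in Lemma~\ref{lem-completion} is the usual power series of Cauchy--Kovalevskaya type.

\subsection{Global consequences and the remaining dimensions}

Kalaj and Zhu also proved that entire harmonic quasiregular mappings of \(\R^3\) are affine, and that no homogeneous harmonic polynomial mapping of \(\R^3\) of degree greater than one is injective. In every dimension, Kalaj \cite[Theorem~22]{Kalaj2026} proved that a harmonic quasiconformal mapping of the unit ball \(\B^n\) onto a bounded \(C^1\)-Dini domain is bi-Lipschitz, provided that it is a local diffeomorphism. Our examples show that the first two results fail in high dimensions, and that the proviso in the third cannot be dropped.

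\begin{corollary}\label{cor-global}
Let \(n\ge16\).
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a nonaffine harmonic quasiregular mapping \(\R^n\to\R^n\).
\item There is an injective homogeneous harmonic polynomial mapping \(\R^n\to\R^n\) of degree greater than one.
\item There is a harmonic quasiconformal mapping of \(\B^n\) onto a bounded domain with real-analytic boundary whose inverse is not Lipschitz.
\end{enumerate}
\end{corollary}

We do not settle the dimensions \(4\le n\le15\).

Section~\ref{sec-prelim} contains the preliminary lemmas. The cubic examples are constructed in Section~\ref{sec-cubic}, and the quintic examples in Section~\ref{sec-quintic}; these two sections are independent of each other. Section~\ref{sec-final} derives Theorem~\ref{thm-main} and Corollary~\ref{cor-global}, and records what remains true in all dimensions.

\section{Homogeneous maps and harmonic building blocks}
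\label{sec-prelim}

\subsection{Homogeneous maps}

The covering argument in the first lemma is standard; compare \cite[Section~6]{KalajZhu}.

\begin{lemma}\label{lem-qc}
Let \(n\ge3\), and let \(P:\R^n\to\R^n\) be a homogeneous polynomial mapping of degree \(m\ge1\) with \(J_P\ne0\) on \(\R^n\setminus\{0\}\). After a reflection of the target, if necessary, \(J_P>0\) on \(\R^n\setminus\{0\}\) and \(P\) is a quasiconformal homeomorphism of \(\R^n\) onto itself.
\end{lemma}

\begin{proof}
The set \(\R^n\setminus\{0\}\) is connected, so we may assume that \(J_P>0\) there. The identity \(DP(x)x=mP(x)\) shows that \(P(x)\ne0\) for \(x\ne0\). Hence \(|P(x)|\) is comparable to \(|x|^m\), and \(P\) is a proper local diffeomorphism of \(\R^n\setminus\{0\}\) into itself. It is therefore a covering map. It is bijective because \(\R^n\setminus\{0\}\) is simply connected. Thus \(P\) is a homeomorphism of \(\R^n\). Finally, \(\norm{DP}^n/J_P\) is continuous and homogeneous of degree zero on \(\R^n\setminus\{0\}\), hence bounded.
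\end{proof}

\subsection{Hopf maps and harmonic completion}

If \(\ell\) is a linear function on \(\R^d\), then
\begin{equation}\label{radial-laplacian}
        \Delta|x|^{2s}=2s(2s+d-2)|x|^{2s-2},\qquad
        \Delta\bigl(|x|^{2s}\ell\bigr)=2s(2s+d)|x|^{2s-2}\ell .
\end{equation}
For \(c\in\im\HH\), the quadratic maps \(h\mapsto hc\bar h\) and \(h\mapsto\bar hch\) take values in \(\im\HH\) and have modulus \(|c||h|^2\). They are harmonic, because the sum of \(ec\bar e\) over \(e\in\{1,\qi,\qj,\qk\}\) equals \(4\re c=0\).

Quaternions act on \(x=(x',x'')\in\HH^2\) by left multiplication, \(ux=(ux',ux'')\). The Hopf map
\[
        \mathcal H:\HH^2\to\HH\times\R=\R^5,\qquad
        \mathcal H(x)=\bigl(2\overline{x'}x'',\,|x'|^2-|x''|^2\bigr),
\]
satisfies \(|\mathcal H(x)|=|x|^2\) and \(\mathcal H(ux)=|u|^2\mathcal H(x)\). Its components are harmonic. For \((e,s)\in\HH\times\R\), the gradient of \(\ip{\mathcal H}{(e,s)}\) is \(2(x''\bar e+sx',\,x'e-sx'')\), whose squared length is \(4(|e|^2+s^2)|x|^2\). Hence the five components have mutually orthogonal gradients of equal length. By the chain rule, \(g\circ\mathcal H\) is harmonic whenever \(g\) is harmonic on \(\R^5\).

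\begin{lemma}\label{lem-completion}
Let \(L=\Delta_u+L'\), where \(u\in\R^d\) and \(L'\) is a homogeneous second-order operator with constant coefficients in the remaining variables. Let \(f\) be a homogeneous polynomial independent of \(u\), and put
\[
        [f]_u=\sum_{s\ge0}c_s|u|^{2s}L^sf,\qquad
        c_0=1,\quad c_s=-\frac{c_{s-1}}{2s(2s+d-2)} .
\]
Then \([f]_u\) is a homogeneous polynomial of the same degree, and \(L[f]_u=0\).
\end{lemma}

\begin{proof}
The sum is finite. By \eqref{radial-laplacian}, it telescopes to zero when \(L\) is applied.
\end{proof}

\subsection{Almost skew-symmetric harmonic matrices}

The next lemma replaces multiplication by an imaginary quaternion when the dimension is not a multiple of four. It is not needed for Theorem~\ref{thm-explicit}.

\begin{lemma}\label{lem-twist}
Let \(l\ge4\), \(d\ge5\) and \(0<\eps<1\). There is an \(l\times l\) matrix \(\mathcal T(v)\), whose entries are harmonic quadratic forms in \(v\in\R^d\), such that
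\begin{equation}\label{sector}
        \ip{\mathcal T(v)\xi}{\xi}>-\eps\,|\mathcal T(v)\xi|\,|\xi|
        \qquad\text{for all } v\ne0,\ \xi\ne0 .
\end{equation}
Moreover, there is a constant \(C\) such that
\begin{equation}\label{twist-inverse}
        \norm{(S+\mathcal T(v))^{-1}}\le\frac{C}{\norm S+|v|^2}
\end{equation}
whenever \(S\) is symmetric, \(S\ge\eps\norm SI\), and \((S,v)\ne(0,0)\).
\end{lemma}

\begin{proof}
We first find a skew-symmetric matrix \(W(h)\) and a symmetric matrix \(B(h)\), with entries harmonic and quadratic in \(h\in\HH\), such that
\begin{equation}\label{kernel-positive}
        \ip{B(h)\xi}{\xi}\ge\tfrac13|h|^2|\xi|^2\qquad\text{for }\xi\in\ker W(h).
\end{equation}
By taking direct sums we may assume that \(4\le l\le7\).

Let \(f_1,f_2,f_3\) be the maps \(h\qi\bar h\), \(h\qj\bar h\), \(h\qk\bar h\). For \(|h|=1\) they form an oriented orthonormal basis of \(\im\HH=\R^3\). We write \(a_c=\ip{a}{f_c}\) for \(a\in\R^3\). With \(a,b\in\R^3\) and \(t_1,t_2,t_3\in\R\), define \(W(h)\) for \(|h|=1\), as an alternating bilinear form, by the table
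\[
\begin{array}{c|c|l}
l&\xi&W(h)\\ \hline
4&(a,t_1)&a_1\wedge t_1+a_2\wedge a_3\\
5&(a,t_1,t_2)&a_2\wedge(t_1-a_1)+a_3\wedge t_2\\
6&(a,t_1,t_2,t_3)&a_1\wedge t_1+a_2\wedge t_2+a_3\wedge t_3\\
7&(a,b,t_1)&a_2\wedge(t_1-a_1)+a_3\wedge b_1+(b_2-a_1)\wedge b_3 .
\end{array}
\]
In all four cases put \(\ip{B(h)\xi}{\xi}=a_1t_1\).

These forms depend linearly on \((f_1,f_2,f_3)\). This is clear for the terms containing some \(t_s\). The others, evaluated on a pair \((\xi,\tilde\xi)\), are
\begin{gather*}
        a_1\wedge a_2=\ip{a\times\tilde a}{f_3},\qquad
        a_2\wedge a_3=\ip{a\times\tilde a}{f_1},\qquad
        b_2\wedge b_3=\ip{b\times\tilde b}{f_1},\\
        a_3\wedge b_1-a_1\wedge b_3=\ip{a\times\tilde b+b\times\tilde a}{f_2}.
\end{gather*}
Hence the entries of \(W\) and \(B\) extend to harmonic quadratic forms on \(\HH\). Let \(|h|=1\). For \(l=4\) and \(l=6\), the kernel of \(W(h)\) is trivial. For \(l=5\) it is the line \(a_1=t_1\), and for \(l=7\) it is the line \(a_1=b_2=t_1\), all other coordinates being zero. This proves \eqref{kernel-positive}.

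For \(v=(h,h')\in\HH\times\R^{d-4}\), put
\[
        B'(v)=B(h)+\frac{4|h'|^2-(d-4)|h|^2}{4d}\,I,\qquad
        \mathcal T(v)=W(h)+\beta B'(v),\qquad\beta>0 .
\]
The entries are harmonic. By \eqref{kernel-positive}, \(B'(v)\) is positive definite on \(\ker W(h)\) for \(v\ne0\). Let \(|v|=|\xi|=1\). If \(\ip{B'\xi}{\xi}>0\), then \(\ip{\mathcal T\xi}{\xi}>0\). On the compact set where \(\ip{B'\xi}{\xi}\le0\), we have \(|W\xi|\ge c>0\). There \(\ip{\mathcal T\xi}{\xi}=O(\beta)\) and \(|\mathcal T\xi|\ge c-O(\beta)\). Thus \eqref{sector} holds for small \(\beta\).

Finally, suppose that \((S+\mathcal T(v))\xi=0\) with \(\xi\ne0\). Then
\[
        \ip{\mathcal T(v)\xi}{\xi}=-\ip{S\xi}{\xi}\le-\eps\norm S|\xi|^2\le-\eps|\mathcal T(v)\xi||\xi| .
\]
This forces \(v=0\), and then \(S=0\). So \(S+\mathcal T(v)\) is invertible on the compact set of admissible pairs with \(\norm S+|v|^2=1\), and \eqref{twist-inverse} follows by scaling.
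\end{proof}

\section{The cubic examples}
\label{sec-cubic}

\subsection{A stable cycle of three blocks}

Let \(\eps,\lambda,\delta\) be as in Theorem~\ref{thm-explicit}. We write
\[
        X=(x_1,x_2,x_3)=(x,y,z)\in\HH^2\times\HH\times\HH ,
\]
with indices taken modulo three. Put
\[
        A_1=z\qi\bar z,\qquad A_2=2\im\bigl(\overline{x'}x''\bigr),\qquad A_3=y\qi\bar y .
\]
Each \(A_a\) is purely imaginary, depends only on \(x_{a-1}\), and satisfies \(|A_a|\le|x_{a-1}|^2\). Replacing \(x_{a-1}\) by \(ux_{a-1}\) multiplies \(|A_a|\) by \(|u|^2\). For \(a=2\) it multiplies \(A_2\) itself by \(|u|^2\). Given a constant \(\kappa\ge0\), define
\[
        N_a=\rho_a+\lambda A_a,\qquad
        \rho_a=\kappa+|x_a|^2+|x_{a-1}|^2+\delta|x_{a+1}|^2 .
\]
Theorem~\ref{thm-explicit} needs only \(\kappa=0\). Positive values of \(\kappa\) will be used to add variables.

\begin{proposition}\label{prop-cycle}
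Let \(E_1,E_2,E_3\) be real quadratic forms with \(|E_a|\le6\eps|N_a|\) everywhere. Then the differential of
\[
        X\longmapsto\bigl((N_a+E_a)\,x_a\bigr)_{a=1,2,3}
\]
is invertible at \(X\) whenever \((\kappa,X)\ne(0,0)\).
\end{proposition}

\begin{proof}
Fix such a point, and let \(\xi=(\xi_1,\xi_2,\xi_3)\) lie in the kernel. All differentials below are evaluated on \(\xi\), and \(\norm\cdot\) denotes the maximum of the moduli of three components. Since \(\rho_a>0\), the quaternion \(N_a+E_a\) is nonzero. Hence
\[
        \xi_a=\omega_ax_a,\qquad\text{where}\quad
        \omega_a=-(N_a+E_a)^{-1}(\dd N_a+\dd E_a)\in\HH .
\]
Suppose that \(\omega\ne0\), and scale \(\xi\) so that \(\norm\omega=1\).

\emph{The error terms.} The point \(X\pm\xi\) has blocks \((1\pm\omega_b)x_b\), and \(|1\pm\omega_b|\le2\). Thus \(|N_a(X\pm\xi)|\le4|N_a(X)|\). Since \(E_a\) is quadratic,
\[
        |\dd E_a|=\tfrac12|E_a(X+\xi)-E_a(X-\xi)|\le24\eps|N_a(X)| .
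\]
The identity \(N_a\omega_a+\dd N_a=-E_a\omega_a-\dd E_a\) now gives
\begin{equation}\label{omega-system}
        \omega_a+N_a^{-1}\dd N_a=e_a,\qquad\norm e\le30\eps .
\end{equation}

\emph{The real parts.} Put \(s_a=\re\omega_a\). Then \(\dd|x_a|^2=2s_a|x_a|^2\) and \(\dd|A_a|^2=4s_{a-1}|A_a|^2\). Since \(|N_a|^2=\rho_a^2+\lambda^2|A_a|^2\), we obtain
\[
        \re\bigl(N_a^{-1}\dd N_a\bigr)=\frac{\dd|N_a|^2}{2|N_a|^2}=2\sum_b\theta_{ab}s_b,
\]
where
\[
        \theta_{aa}=\frac{\rho_a|x_a|^2}{|N_a|^2},\qquad
        \theta_{a,a+1}=\frac{\delta\rho_a|x_{a+1}|^2}{|N_a|^2},\qquad
        \theta_{a,a-1}=\frac{\rho_a|x_{a-1}|^2+\lambda^2|A_a|^2}{|N_a|^2}.
\]
These numbers lie in \([0,1]\). Because \(|N_a|\ge|x_a|^2\),
\[
        \theta_{a,a+1}\theta_{a+1,a}
        \le\frac{\delta|x_{a+1}|^2}{|N_a|}\cdot\frac{(1+\lambda)|x_a|^2}{|N_{a+1}|}
        \le\delta(1+\lambda)\le2\eps .
\]
The matrix \(G=I+2(\theta_{ab})\) has entries in \([0,3]\) and diagonal entries at least \(1\). In the expansion of \(\det G\), the identity permutation contributes at least \(1\), and the two three-cycles contribute nonnegative amounts. Each transposition contributes at least \(-24\eps\). Hence \(\det G\ge1-72\eps\ge\frac12\). The cofactors of \(G\) have modulus at most \(9\). The real part of \eqref{omega-system} reads \(Gs=\re e\), and therefore
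\[
        \norm s\le54\norm e .
\]

\emph{The imaginary parts.} We have \(|\dd\rho_a|\le2\norm s\rho_a\). The invariance of \(A_2\) gives \(\dd A_2=2s_1A_2\), so that
\[
        |N_2^{-1}\dd N_2|\le2\norm s .
\]
For \(a=1\) and \(a=3\) we have \(\dd A_a=\omega_{a-1}A_a+A_a\overline{\omega_{a-1}}\), so that
\[
        |N_a^{-1}\dd N_a|\le2\max\{\norm s,|\omega_{a-1}|\} .
\]
Using \eqref{omega-system} for \(a=2,3,1\) in turn, we get
\[
        |\omega_2|\le109\norm e,\qquad|\omega_3|\le219\norm e,\qquad|\omega_1|\le439\norm e .
\]
Thus \(1=\norm\omega\le439\cdot30\,\eps<1\), a contradiction. Hence \(\omega=0\) and \(\xi=0\).
\end{proof}

\subsection{The example in dimension sixteen}

\begin{proof}[Proof of Theorem~\ref{thm-explicit}]
The imaginary part of each \(M_a\) is harmonic and does not involve the variables which it multiplies. Also \(\Delta(|p|^2-t^2|q|^2)=8\eps\). Let \(\ell\) be a quaternion-valued real-linear function of \((p,q)\). By \eqref{radial-laplacian},
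\begin{align*}
\Delta(M_1\ell)&=\bigl(20+8\delta-8(\tfrac52+\delta)\bigr)\ell=0,\\
\Delta(M_2y)&=\bigl(12+8\delta+16-8(\tfrac72+\delta)\bigr)y=0,\\
\Delta(M_3z)&=\bigl(12+16\delta-8(\tfrac32+2\delta)\bigr)z=0 .
\end{align*}
Hence \(P\) is harmonic.

Make the invertible linear substitution
\[
        x'=\frac{p+tq}{\sqrt2},\qquad x''=\frac{\qi(p-tq)}{\sqrt2}.
\]
Then \(P=(\sqrt2M_1x,M_2y,M_3z)\) and \(|x|^2=|p|^2+t^2|q|^2=r-\eps|q|^2\). Since \(\bar q\qi p-\bar p\qi q\) is real,
\[
        A_2=\im\bigl((\bar p+t\bar q)\,\qi\,(p-tq)\bigr)=\bar p\qi p-t^2\bar q\qi q .
\]
Put \(w=|p|^2-t^2|q|^2\). The triangle inequality gives \(|w|\le|A_2|\). We have \(\kappa+M_a=N_a+E_a\), where
\[
        E_1=\eps|q|^2-\bigl(\tfrac72+\delta\bigr)|z|^2,\quad
        E_2=\eps|q|^2-\eps^{-1}\bigl(\tfrac72+\delta\bigr)w,\quad
        E_3=\delta\eps|q|^2-\bigl(\tfrac52+2\delta\bigr)|y|^2 .
\]
Now \(|q|^2\le2|x|^2\), and
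\[
        |N_1|\ge\max\{|x|^2,\lambda|z|^2\},\quad
        |N_2|\ge\max\{|x|^2,\lambda|w|\},\quad
        |N_3|\ge\max\{\delta|x|^2,\lambda|y|^2\}.
\]
Therefore \(|E_a|\le\bigl(2\eps+4/(\eps\lambda)\bigr)|N_a|=6\eps|N_a|\). Proposition~\ref{prop-cycle} with \(\kappa=0\) completes the proof.
\end{proof}

\subsection{Adding four or more variables}

\begin{proof}[Proof of Theorem~\ref{thm-homogeneous}\textup{(i)}]
By Lemma~\ref{lem-qc}, it suffices to find examples whose Jacobian has no zeros away from the origin. The case \(n=16\) is Theorem~\ref{thm-explicit}.

Let \(P\) be the mapping of that theorem. Write \(Z=(p,q,y,z)\) and \(RZ=(p+tq,\qi(p-tq),y,z)\). The preceding proof applies to every \(\kappa\ge0\). It shows that \(DP(Z)+\kappa R\) is invertible unless \(\kappa=0\) and \(Z=0\). By compactness and scaling,
\begin{equation}\label{shifted}
        \norm{(DP(Z)+\kappa R)^{-1}}\le\frac{C}{|Z|^2+\kappa}.
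\end{equation}

Let \(n=16+l\) with \(l\ge4\). Take \(\mathcal T\) from Lemma~\ref{lem-twist}, with \(d=16\) and with the constant \(\frac13\) in \eqref{sector}. For \(u\in\R^l\) and parameters \(\gamma,\mu>0\), define \(Q=(Q_1,Q_2)\) by
\[
        Q_1=P(Z)+\gamma\Bigl(|u|^2-\frac l{18}|Z|^2\Bigr)RZ,\qquad
        Q_2=\Bigl(|u|^2-\frac{l+2}{16}|Z|^2\Bigr)u+\mu\mathcal T(Z)u .
\]
This cubic is harmonic by \eqref{radial-laplacian}.

Apply \eqref{twist-inverse} with \(S=|u|^2I+2uu^T\) and \(v=\sqrt\mu Z\). If \(\mu\) is large, the remaining term \(-\frac{l+2}{16}|Z|^2I\) of \(D_uQ_2\) is a small perturbation. Fix such a \(\mu\). For small \(\gamma\), apply \eqref{shifted} with \(\kappa=\gamma|u|^2\); the remaining term of \(D_ZQ_1\) is \(O(\gamma|Z|^2)\). With \(C\) independent of \(\gamma\), we obtain for \((Z,u)\ne0\)
\begin{gather*}
        \norm{(D_ZQ_1)^{-1}}\le\frac C{|Z|^2+\gamma|u|^2},\qquad
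        \norm{(D_uQ_2)^{-1}}\le\frac C{|Z|^2+|u|^2},\\
        \norm{D_uQ_1}\le C\gamma|Z||u|,\qquad\norm{D_ZQ_2}\le C|Z||u| .
\end{gather*}
The product of these four bounds is at most \(C^4\gamma\). If \(C^4\gamma<1\), the Schur complement of \(D_uQ_2\) in \(DQ\) is invertible, and hence so is \(DQ\).
\end{proof}

\section{Quintic examples in every dimension from sixteen on}
\label{sec-quintic}

Fix \(n\ge16\) and put \(l=n-12\). In this section
\[
        X=(x,y,z)\in\HH^2\times\R^l\times\HH,\qquad y=(\zeta,y')\in\C\times\R^{l-2},
\]
where \(\C=\R+\R\qi\subset\HH\). The symbols \(\lambda,\delta,N_a,M_a,P\) are defined anew.

\subsection{A convex potential}

For \(k=2\) and \(k=4\), put
\[
        a_k(y)=|y'|^k\,\qi+\zeta^k\qj\in\im\HH,\qquad\text{so that}\quad
        |a_k(y)|^2=|\zeta|^{2k}+|y'|^{2k}.
\]
These moduli are not radial. We control them by means of the sextic
\[
        \Phi(y)=\Phi_0(y)+\frac{|y|^6}{200},\qquad\Phi_0(y)=|\zeta|^6+|y'|^6 .
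\]
The Hessian of \(|y|^6\) is \(6|y|^4I+24|y|^2yy^T\). Hence
\begin{equation}\label{hessian}
        \tfrac3{100}|y|^4I\le D^2\Phi(y)\le60|y|^4I .
\end{equation}

\begin{lemma}\label{lem-potential}
Let \(|y|=1\), and suppose that \(\eta\in\R^l\) satisfies
\begin{equation}\label{eta-hypothesis}
        \ip{D^2\Phi(y)\eta}{\eta+4y}\le\tfrac1{4000}\,|D^2\Phi(y)\eta|\,|\eta+4y| .
\end{equation}
Let \(g_k\) be the derivative of \(\log|a_k|\) at \(y\) in the direction \(\eta\). Then
\[
        4g_4\le\tfrac9{10},\qquad 2g_4-g_2\le\tfrac9{10}.
\]
\end{lemma}

\begin{proof}
Put \(\psi=\eta+2y\). By \eqref{hessian}, the right side of \eqref{eta-hypothesis} is at most
\[
        \tfrac{60}{4000}(|\psi|+2)^2\le\tfrac1{200}\bigl(6|\psi|^2+24\bigr).
\]
Since \(\eta=\psi-2y\) and \(\eta+4y=\psi+2y\), the term \(|y|^6/200\) contributes at least \(\frac1{200}(6|\psi|^2-120)\) to the left side. Therefore
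\begin{equation}\label{phi-zero}
        \ip{D^2\Phi_0(y)\eta}{\eta+4y}\le\tfrac{144}{200}.
\end{equation}

Let \(r_1=|\zeta|\) and \(r_2=|y'|\). Let \(b_\nu\) be the derivative of \(\log r_\nu\) in the direction \(\eta\), with \(b_\nu=0\) if \(r_\nu=0\). Put
\[
        \pi_\nu=\frac{r_\nu^6}{r_1^6+r_2^6},\qquad
        b=\pi_1b_1+\pi_2b_2,\qquad V=\sqrt{\pi_1\pi_2}\,|b_1-b_2| .
\]
The left side of \eqref{phi-zero} is at least
\[
        30\sum_\nu r_\nu^6(b_\nu^2+4b_\nu)=30\,\Phi_0(y)\,(b^2+V^2+4b).
\]
Since \(\Phi_0(y)\ge\frac14\), it follows that
\begin{equation}\label{b-V}
        4b\le\tfrac1{10}-V^2 .
\end{equation}

Next, \(g_k=k(r_1^{2k}b_1+r_2^{2k}b_2)/(r_1^{2k}+r_2^{2k})\). If \(r_1r_2=0\), then \(g_k=kb\). Otherwise write \(r_1/r_2=e^u\). Then \(\sqrt{\pi_1\pi_2}=1/(2\cosh3u)\), and for \(k\in\{2,4\}\),
\[
        |g_k-kb|=\frac k2\,|\tanh ku-\tanh3u|\,|b_1-b_2|
        =\frac{k|\sinh u|}{\cosh ku}\,V\le\frac V{\sqrt2}.
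\]
In the last step we used \(\cosh ku\ge1+\frac{k^2}2\sinh^2u\ge\sqrt2\,k|\sinh u|\). Together with \eqref{b-V}, this gives
\begin{align*}
        4g_4&\le16b+2\sqrt2\,V\le\tfrac25-4V^2+2\sqrt2\,V\le\tfrac25+\tfrac12,\\
        2g_4-g_2&\le6b+\tfrac3{\sqrt2}V\le\tfrac3{20}-\tfrac32V^2+\tfrac3{\sqrt2}V\le\tfrac3{20}+\tfrac34 .\qedhere
\end{align*}
\end{proof}

\subsection{The model mapping and its harmonic correction}

Take \(\mathcal T\) from Lemma~\ref{lem-twist} with \(d=5\) and \(\eps=1/4000\), and put \(T=\mathcal T\circ\mathcal H\). The entries of \(T\) are harmonic quartics on \(\HH^2\), and \(T(ux)=|u|^4T(x)\).

Let \(\lambda\) be a large parameter and put \(\delta=\lambda^{-9}\). All implied constants below are independent of \(\lambda\) and \(X\). The model mapping is \((N_1x,\,F_2,\,N_3z)\), where
\begin{align*}
        N_1&=|x|^4+5|z|^4+\delta|y|^4+z\bigl(\lambda|x|^2\qi+\lambda^2a_2(y)\bigr)\bar z,\\
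        F_2&=\nabla\Phi(y)+\delta|z|^4y+\lambda T(x)y,\\
        N_3&=|z|^4+\delta|x|^4+\lambda^5a_4(y).
\end{align*}
Its three factors are measured by the weights
\begin{align*}
        n_1&=|x|^4+|z|^4+\delta|y|^4+\lambda|x|^2|z|^2+\lambda^2|y|^2|z|^2,\\
        n_2&=|y|^4+\delta|z|^4+\lambda|x|^4,\\
        n_3&=|z|^4+\delta|x|^4+\lambda^5|y|^4,
\end{align*}
which are positive for \(X\ne0\). More precisely,
\begin{equation}\label{sizes}
        |N_1|\asymp n_1,\qquad\norm{(D_yF_2)^{-1}}=O(1/n_2),\qquad|N_3|\asymp n_3 .
\end{equation}
The first relation holds because the \(\qi\)-component of \(a_2\) is nonnegative, so no cancellation occurs. The second follows from \eqref{hessian} and \eqref{twist-inverse}, with \(S=D^2\Phi(y)+\delta|z|^4I\) and \(v=\sqrt\lambda\,\mathcal H(x)\). The third is immediate.

We apply Lemma~\ref{lem-completion}, componentwise, to the operator
\[
        L=\Delta_x+\Delta_\zeta+\lambda^{-1}\Delta_{y'}+\Delta_z .
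\]
Define the homogeneous quintic \(P=(P_1,P_2,P_3)\) by
\begin{align*}
P_1&=\bigl[(|x|^4+\delta|y|^4)x\bigr]_z
     +\bigl[(\lambda|x|^2+\lambda^2|y'|^2)\,z\qi\bar z\,x\bigr]_\zeta+\lambda^2z\zeta^2\qj\bar z\,x,\\
P_2&=\bigl[\nabla\Phi(y)+\delta|z|^4y\bigr]_x+\lambda T(x)y,\\
P_3&=\bigl[(|z|^4+\delta|x|^4+\lambda^5|y'|^4\qi)z\bigr]_\zeta+\lambda^5\zeta^4\qj z .
\end{align*}
The terms outside the brackets are harmonic in each group of variables separately. Hence \(LP=0\).

By \eqref{radial-laplacian}, we have \(P_1=M_1x\) and \(P_3=M_3z\) with quaternion-valued quartics \(M_1\) and \(M_3\). The polynomial \(M_3\) depends only on \(|x|\), \(y\) and \(|z|\). The polynomial \(M_1\) is the sum of a real function of these variables and a term \(zc\bar z\), where \(c\in\im\HH\) depends only on \(|x|\) and \(y\). In particular,
\begin{equation}\label{invariance}
        |M_1|,\ P_2,\ M_3\quad\text{are invariant under}\quad
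        (x,y,z)\mapsto(u_1x,y,u_3z),\quad|u_1|=|u_3|=1 .
\end{equation}

By a \emph{term of size} \(\mu|x|^i|y|^j|z|^k\) we mean a polynomial with coefficients \(O(\mu)\) which is homogeneous of degrees \(i,j,k\) in \(x,y,z\), respectively. Formula \eqref{radial-laplacian} gives
\[
        \bigl[|x|^4x\bigr]_z=\bigl(|x|^4-6|x|^2|z|^2+5|z|^4\bigr)x,
\]
which explains the term \(5|z|^4\) in \(N_1\). In the other brackets, each application of \(L\) to a power of \(|y'|\) produces a factor \(\lambda^{-1}\). Thus the differences from the model are sums of terms of the following sizes:
\[
\begin{array}{lllll}
M_1-N_1:&&|x|^2|z|^2,&\lambda|y|^2|z|^2,&\delta|z|^4;\\[2pt]
P_2-F_2:&&|x|^2|y|^3,&|x|^4|y|,&\delta|x|^2|y||z|^2;\\[2pt]
M_3-N_3:&&|y|^2|z|^2,&\lambda^4|y|^4,&\delta|x|^2|y|^2 .
\end{array}
\]
By the arithmetic--geometric mean inequality, the sizes in the three rows are at most
\begin{equation}\label{errors}
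        \lambda^{-1/2}n_1,\qquad\lambda^{-1/2}n_2|y|,\qquad\lambda^{-1/2}n_3,
\end{equation}
respectively. In particular, for large \(\lambda\), the polynomials \(M_1\) and \(M_3\) vanish only at the origin.

\subsection{Reduction to a real linear system}

For \(X\ne0\) and \(v=(\sigma,\eta,\tau)\in\R\times\R^l\times\R\), let \(\partial_v\) denote differentiation at \(X\) in the direction \((\sigma x,\eta,\tau z)\). Define a linear map of \(\R^{l+2}\) by
\[
        \mathcal A_Xv=\bigl(\sigma+\partial_v\log|M_1|,\ \ n_2^{-1}\partial_vP_2,\ \ \tau+\partial_v\log|M_3|\bigr).
\]
It depends continuously on \(X\ne0\).

\begin{lemma}\label{lem-reduction}
If \(\mathcal A_X\) is invertible, then so is \(DP(X)\).
\end{lemma}

\begin{proof}
Let \(DP(X)\xi=0\). The first and third components show that \(\xi=(\omega_1x,\eta,\omega_3z)\), where \(\omega_a=-M_a^{-1}\dd M_a(\xi)\). Put \(v=(\re\omega_1,\eta,\re\omega_3)\). By \eqref{invariance}, the derivatives of \(|M_1|\), \(P_2\) and \(M_3\) in the direction \(\xi\) agree with their derivatives \(\partial_v\). Since \(\re(M_a^{-1}\dd M_a)=\dd\log|M_a|\), we get \(\mathcal A_Xv=0\). Hence \(v=0\).

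It follows that \(\dd M_3(\xi)=0\), so \(\omega_3=0\). Now \(\xi=(\omega_1x,0,0)\) with \(\re\omega_1=0\). As \(M_1\) depends on \(x\) only through \(|x|\), we get \(\dd M_1(\xi)=0\). Thus \(\omega_1=0\), and \(\xi=0\).
\end{proof}

\subsection{The uniform estimate}

For \(y\ne0\), put \(\norm{(\sigma,\eta,\tau)}_y=\max\{|\sigma|,|\eta|/|y|,|\tau|\}\).

\begin{proposition}\label{prop-uniform}
There are \(c>0\) and \(\lambda_0\) such that
\[
        \norm{\mathcal A_Xv}_y\ge c\norm v_y
\]
for all \(\lambda\ge\lambda_0\), all \(v\), and all \(X\) whose three blocks \(x,y,z\) are nonzero.
\end{proposition}

\begin{proof}
Otherwise there are sequences \(\lambda\to\infty\), \(X\) and \(v\), whose index we suppress, with \(\norm v_y=1\) and \(\norm{\mathcal A_Xv}_y\to0\). We pass to subsequences freely.

Every term and its derivative \(\partial_v\) are bounded by a constant times its size. By \eqref{sizes}, we may therefore delete any terms of size \(o(n_1)\), \(o(n_2|y|)\) and \(o(n_3)\) from \(M_1\), \(P_2\) and \(M_3\), respectively. In view of \eqref{errors},
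\begin{equation}\label{three-equations}
        \sigma+\partial_v\log|N_1|\to0,\qquad
        \frac{\partial_vF_2}{n_2|y|}\to0,\qquad
        \tau+\partial_v\log|N_3|\to0 .
\end{equation}
These are linear expressions in \(\sigma\), \(\eta/|y|\) and \(\tau\), with bounded coefficients. The coefficient of \(\sigma\) in the first is at least \(1\), because \(|N_1|\) increases with \(|x|\). Likewise, the coefficient of \(\tau\) in the third is at least \(1\). The coefficient of \(\eta/|y|\) in the second has a bounded inverse, by \eqref{sizes}.

\smallskip
\emph{Step 1: one block dominates.} In each of the following cases, deleting negligible terms makes the system \eqref{three-equations} triangular.
\begin{itemize}
\item If \(|y|,|z|\le\lambda^{-2}|x|\), then \(N_1\) reduces to \(|x|^4\) and \(F_2\) to \(\lambda T(x)y\). Hence \(\sigma\), \(\eta/|y|\) and \(\tau\) tend to zero, in this order.
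\item If \(|x|,|z|\le\lambda^{-2}|y|\), then \(F_2\) reduces to \(\nabla\Phi(y)\) and \(N_3\) to \(\lambda^5a_4(y)\). Hence \(\eta/|y|\), \(\tau\) and \(\sigma\) tend to zero, in this order.
\item If \(|x|,|y|\le\lambda^{-2}|z|\), then \(N_3\) reduces to \(|z|^4\) and \(N_1\) to \(5|z|^4\). Hence \(\tau\), \(\sigma\) and \(\eta/|y|\) tend to zero, in this order.
\end{itemize}
Each case contradicts \(\norm v_y=1\), so we may assume that none of them occurs. Then
\[
        \delta|y|^4\le n_1/\lambda,\qquad\delta|z|^4\le n_2/\lambda,\qquad\delta|x|^4\le n_3/\lambda .
\]
From now on we delete from \(N_1\), \(F_2\) and \(N_3\) the terms containing \(\delta\).

\smallskip
\emph{Step 2: the second and third equations.} We may assume that
\[
        \sigma\to\hat\sigma,\quad\tau\to\hat\tau,\quad
        \frac x{|x|}\to\hat x,\quad\frac y{|y|}\to\hat y,\quad\frac\eta{|y|}\to\hat\eta,\quad
        \frac{|y|^4}{n_2}\to\theta,\quad\frac{|z|^8}{|N_3|^2}\to\beta ,
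\]
where \(\theta,\beta\in[0,1]\). Let \(g_k\) be the derivative of \(\log|a_k|\) at \(\hat y\) in the direction \(\hat\eta\). Since \(|N_3|^2=|z|^8+\lambda^{10}|a_4|^2\), the last two relations in \eqref{three-equations} become
\begin{gather}
        \theta D^2\Phi(\hat y)\hat\eta+(1-\theta)\,T(\hat x)(\hat\eta+4\hat\sigma\hat y)=0,\label{limit-two}\\
        (1+4\beta)\hat\tau+(1-\beta)g_4=0.\label{limit-three}
\end{gather}
If \(\hat\sigma=0\), then \(\hat\eta=0\) by \eqref{twist-inverse}, and then \(\hat\tau=0\). This is impossible. Dividing \(v\) by \(\hat\sigma\), we may assume that \(\hat\sigma=1\).

The pair \((\hat y,\hat\eta)\) satisfies \eqref{eta-hypothesis}. For \(\theta>0\), this follows from \eqref{limit-two} and \eqref{sector} with \(\xi=\hat\eta+4\hat y\). For \(\theta=0\), equation \eqref{limit-two} gives \(\hat\eta=-4\hat y\), and both sides of \eqref{eta-hypothesis} vanish. Lemma~\ref{lem-potential} and \eqref{limit-three} now yield
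\begin{equation}\label{tau-bounds}
        4\hat\tau\ge-\tfrac9{10},\qquad\text{and}\qquad
        2\hat\tau+g_2\ge-\tfrac9{10}\quad\text{if }\beta=0 .
\end{equation}

\smallskip
\emph{Step 3: the first equation.} Write \(|N_1|^2=U+Y\), where
\begin{align*}
        U&=|x|^8+(10+\lambda^2)|x|^4|z|^4+25|z|^8,\\
        Y&=2\lambda^3|x|^2|y'|^2|z|^4+\lambda^4|a_2(y)|^2|z|^4 .
\end{align*}
We may assume that \(Y/|N_1|^2\to\alpha\in[0,1]\). If \(\beta>0\), then \(\lambda^5|y|^4=O(|z|^4)\). In that case \(\lambda^2|y|^2|z|^2=o(n_1)\), and so \(Y=o(n_1^2)\). Thus \(\alpha>0\) implies \(\beta=0\).

The number \(\partial_vU/(2U)\) lies between \(4\sigma\) and \(4\tau\). We claim that
\begin{equation}\label{Y-bound}
        \liminf\frac{\partial_vY}{2|N_1|^2}\ge\alpha\,(2\hat\tau+g_2).
\end{equation}
If \(\theta>0\), then \(|x|=o(|y|)\). The first summand of \(Y\) then has size \(o(n_1^2)\), and \eqref{Y-bound} holds with equality. If \(\theta=0\), then \(\hat\eta=-4\hat y\) and \(g_2=-8\). Both summands of \(Y\) have size \(O(n_1^2)\), so we may replace \(\eta\) by \(-4y\). Their logarithmic derivatives, divided by two, then tend to \(2\hat\tau-3\) and \(2\hat\tau-8\). This proves \eqref{Y-bound}.

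The first relation in \eqref{three-equations}, together with \eqref{tau-bounds} and \eqref{Y-bound}, gives
\[
        0\ge1+(1-\alpha)\min\{4,4\hat\tau\}+\alpha(2\hat\tau+g_2)\ge\tfrac1{10}.
\]
This contradiction proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-homogeneous}\textup{(ii)}]
Fix a large \(\lambda\ge\lambda_0\). Suppose that \(x,y,z\) are nonzero. By Proposition~\ref{prop-uniform}, the image under \(\mathcal A_X\) of the unit ball of \(\norm\cdot_y\) contains the ball of radius \(c\). Comparing volumes, we get
\[
        |\det\mathcal A_X|\ge c^{\,l+2}.
\]
By continuity, this holds for all \(X\ne0\). Lemma~\ref{lem-reduction} shows that \(J_P\ne0\) away from the origin.

Since \(LP=0\), the quintic
\[
        (x,\zeta,y',z)\longmapsto P(x,\zeta,\lambda^{-1/2}y',z)
\]
is harmonic on \(\R^n\), and its Jacobian also vanishes only at the origin. By Lemma~\ref{lem-qc}, we may take the Jacobian to be positive.
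\end{proof}

\section{The main theorem, its consequences, and its limits}
\label{sec-final}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let \(f\) be the quintic of Theorem~\ref{thm-homogeneous}(ii). It is harmonic, and it is a quasiconformal homeomorphism of \(\R^n\) by Lemma~\ref{lem-qc}. Since \(f\) is homogeneous of degree five, \(Df(0)=0\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-global}]
The same mapping \(f\) proves (i) and (ii). It is a homeomorphism of \(\R^n\) and a real-analytic diffeomorphism near \(S^{n-1}\). Hence \(f(\B^n)\) is a bounded domain with real-analytic boundary. Since \(|f(X)|\le C|X|^5\), the inverse is not Lipschitz at the origin. This proves (iii).
\end{proof}

Each of our examples has a single critical point. Locally, nothing worse can occur. This follows from the blow-up argument of \cite{BozinMateljevic,KalajZhu}, which we repeat for completeness.

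\begin{proposition}
Let \(n\ge2\), and let \(f\) be a nonconstant harmonic quasiregular mapping of a domain in \(\R^n\). Then the zeros of \(J_f\) are isolated.
\end{proposition}

\begin{proof}
Fix a point \(a\). Let \(P\) be the first nonzero homogeneous Taylor term of \(f-f(a)\) at \(a\), and let \(m\) be its degree. Rescaling \eqref{distortion} and passing to the limit shows that \(P\) satisfies \eqref{distortion} everywhere. If \(J_P(h)=0\) for some \(h\ne0\), then \(DP(h)=0\), and so \(P\) vanishes on the line through \(h\). This contradicts Reshetnyak's theorem that nonconstant quasiregular mappings are discrete \cite{Rickman}. Hence \(J_P(h)\ge c|h|^{n(m-1)}\) with \(c>0\). Therefore
\[
        J_f(a+h)=J_P(h)+O\bigl(|h|^{n(m-1)+1}\bigr)>0
\]
for all small \(h\ne0\).
\end{proof}

\begin{remark}
The Lewy theorem for harmonic quasiconformal mappings is thus true for \(n=2\) and \(n=3\), by \cite{Lewy1936} and \cite{KalajZhu}, and false for \(n\ge16\). The number sixteen comes from the sizes of the three blocks in our construction, and we do not claim that it is optimal. For each \(n\) with \(4\le n\le15\), the problem is to decide whether a homogeneous harmonic polynomial mapping of odd degree \(m\ge3\) can have positive Jacobian on \(S^{n-1}\).
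\end{remark}

\end{document}
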